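# Phase Synchronization with Arbitrarily Weak Control: Exact Conditions and the Role of Observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when two oscillators can be phase synchronized by a control action of arbitrarily small amplitude ε, and how small the phase error can be made. Two results are proved for a slave whose linearization is controllable. i) Synchronization is possible for every ε if and only if the frequency interval of the master lies in that of the slave and the measured signal determines the phase of the master up to a bounded error. Any smooth phase may be used, and hyperbolicity is not needed. ii) For hyperbolic chaotic oscillators with strictly nested frequency intervals, the smallest worst-case error at fixed measurement noise grows like ln(1/ε). The constant is found exactly and depends on neither the actuator nor the sensor. Observability matters only when the noise amplitude η is a power of ε, and the error becomes bounded at a threshold ε ≈ η^γ with an explicit exponent. The first result applies to the Rössler oscillator actuated through any one of its three equations.

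## 1 Introduction

Phase synchronization (PS) of chaotic oscillators was reported by Rosenblum et al. (1996) as a weak form of synchronization, in which the phase difference stays bounded while the amplitudes remain almost uncorrelated. The coupling required is small, but as a rule it cannot be arbitrarily small. The unstable periodic orbits of an attractor have different frequencies, and an ordinary coupling must be strong enough to lock all of them (Pikovsky et al., 1997; Pazó et al., 2003).

Aguirre and Freitas (2017) treated PS as a feedback problem. They identified the *control action and manipulated variable (CA-MV) mismatch*: the control is computed from the phase error, but it acts on a variable other than the phase. For the phase $\tan^{-1}(y/x)$ they removed the mismatch by adding terms proportional to $-y$ and $x$, times the phase error, to the first two equations. They concluded from simulations that observability has no significant role in PS, and conjectured that what matters is whether the measured variable is a good *proxy* for the phase. A measure of phase information and the treatment of more general phases were left open.

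Three questions follow. Can the mismatch be overcome for a general phase and actuator, with no lower limit on the control amplitude? What exactly must the measured signal reveal? And if observability is unnecessary for PS, does it at least improve its accuracy?

Theorem 1 answers the first two questions with a necessary and sufficient condition. Theorem 2 answers the third. Its lower bound holds for all causal controllers, so no coupling scheme can improve on the leading constant at fixed noise or on the threshold exponent. To the best of our knowledge neither theorem has appeared before.

The framework is described in Section 2, together with the closest earlier work. Section 3 gives the conditions for PS and Section 4 the optimal error. Benchmark oscillators are treated in Section 5, and Section 6 discusses the results and their limits.

## 2 Feedback Control Framework

The slave and the master are

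$$
\mathcal O_1:\ \dot x_1=f_1(x_1)+G(x_1)\,m(t),\qquad \mathcal O_2:\ \dot x_2=f_2(x_2),
$$

where $x_i\in\mathbb R^{n_i}$ and $f_1,f_2,G$ are smooth. The matrix $G$ may have a single column. The uncontrolled flows are $F_i^t$, and they may be assumed complete because only compact regions matter. Each oscillator has a compact invariant set $A_i$ with a compact neighborhood $U_i$. We call $A_i$ *isolated* if it is the largest invariant subset of $U_i$.

The controller receives a *record* $s(t)$ satisfying

$$
|s(t)-h(x_2(t))|\le\eta ,
$$

where $h$ is a Lipschitz measurement function and $\eta>0$. A *scenario* consists of initial states $x_i(0)\in A_i$ and such a record.

A *controller* produces $m$ on $[0,t]$ from the record on $[0,t]$, for every $t$. It knows the models and the state of its own oscillator. It is *admissible* if $|m|\le\varepsilon$ and $x_1(t)\in U_1$ in every scenario. If $A_1$ is an asymptotically stable attractor, the second requirement is automatic for small $\varepsilon$.

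The letter $C$ denotes constants independent of $\varepsilon$, $\eta$ and the scenario.

### 2.1 Phase synchronization

A *phase* is any smooth function $\theta_i$ from a neighborhood of $U_i$ to $\mathbb R/2\pi\mathbb Z$. Let $\phi_i(t)$ be the continuous lift of $\theta_i(x_i(t))$ with $\phi_i(0)\in[0,2\pi)$, and let $e=\phi_2-\phi_1$. By uniform continuity there is $\delta_0>0$ with the following property.

**(P)** If two paths in $U_i$ stay within $\delta_0$ of each other on a time interval, their phase increments over that interval differ by at most 1.

We say that PS is *attainable* if some admissible controller keeps $|e(t)|$ below one constant for all $t\ge0$ and all scenarios. The best steady-state accuracy is

$$
\mathcal E(\varepsilon,\eta)=\inf_{\text{admissible controllers}}\ \sup_{\text{scenarios}}\ \limsup_{t\to\infty}|e(t)| .
$$

The natural instantaneous frequency is $\nu_i=\nabla\theta_i\cdot f_i$. The *frequency interval* $I_i$ is the set of values $\int\nu_i\,d\mu$, where $\mu$ ranges over the invariant probability measures on $A_i$. Write

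$$
I_1=[\omega_-,\omega_+],\qquad I_2=[\Omega_-,\Omega_+],\qquad \Delta=\Omega_+-\Omega_- .
$$

We assume $\omega_->0$, so that the slave rotates on average. Its phase need not be monotone, and $I_1$ may be wide.

**Lemma 1.** *Let $v$ be a continuous vector function on $U_i$, and let $K$ be the set of its means under invariant probability measures on $A_i$. For each $\sigma>0$ there are $T_\sigma,\varepsilon_\sigma>0$ such that:*

*(a) Along any orbit in $A_i$, the average of $v$ over any interval of length at least $T_\sigma$ is within $\sigma$ of $K$.*

*(b) If $i=1$, $A_1$ is isolated and $\varepsilon\le\varepsilon_\sigma$, the same holds along any controlled trajectory that remains in $U_1$. Such a trajectory is within $\sigma$ of $A_1$ for $t\ge T_\sigma$.*

*Proof.* Suppose the statement about averages fails along intervals of length $T\to\infty$, with $\varepsilon\to0$. Let $\mu$ be a weak limit of the corresponding time-average measures. For smooth $\varphi$, the average of $\frac{d}{dt}\varphi(x_i)$ is $O(1/T)$, and it differs from the average of $\nabla\varphi\cdot f_i$ by $O(\varepsilon)$. Hence $\int\nabla\varphi\cdot f_i\,d\mu=0$. Applying this to $\varphi\circ F_i^t$ shows that $\mu$ is invariant. Its support lies in $A_i$, by isolation in case (b). Thus $\int v\,d\mu\in K$, a contradiction.

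If the last statement failed, time translates of the trajectories would converge to a complete uncontrolled orbit in $U_1$ that is not contained in $A_1$. ∎

### 2.2 Control action and manipulated variable

We do not require the input to appear in the equation for $\dot\phi_1$. We require only that the linearization along orbits be controllable.

**(C)** Along each complete orbit $x(t)$ in $A_1$, the only solution of $\dot\chi=-Df_1(x(t))^{\rm T}\chi$ with $\chi(t)^{\rm T}G(x(t))\equiv0$ is $\chi=0$.

The set $A_1$ is *chain transitive* if, for all $p,q\in A_1$ and $\delta,T>0$, there are points $p=p_0,\dots,p_l=q$ in $A_1$ and times $t_j\ge T$ with $|F_1^{t_j}p_j-p_{j+1}|<\delta$. The ω-limit set of every bounded orbit has this property (Conley, 1978).

The next lemma is a quantitative form of the known link between chains and small controls (Colonius and Kliemann, 2000; Yang, 2010).

**Lemma 2.** *Assume (C). There are $T_0,c_0>0$ such that the following hold for small $\varepsilon$.*

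*(a) If $p\in A_1$ and $|x-p|\le c_0\varepsilon$, a control with $|m|\le\varepsilon$ takes $x$ to $F_1^{T_0}p$ in time $T_0$, staying within $C\varepsilon$ of $F_1^tp$. We call this a jump to $p$.*

*(b) If $A_1$ is chain transitive, jumps and free motion take any point of $A_1$ to any other within a time $T_\varepsilon$ independent of the points.*

*Proof.* Put $H_p(t)=DF_1^t(p)^{-1}G(F_1^tp)$ and $W_p(T)=\int_0^TH_pH_p^{\rm T}dt$. Suppose that for each $k$ some $W_{p_k}(2k)$ is singular. After a time shift, we obtain adjoint solutions with $|\chi(0)|=1$ and $\chi^{\rm T}G=0$ on $[-k,k]$. A limit of these contradicts (C). So for some $T_0$ all the matrices $W_p(T_0)$ are invertible, and by compactness their inverses are bounded.

Use $m(t)=H_p(t)^{\rm T}v$. At $(x,v)=(p,0)$, the derivative of $x_1(T_0)$ with respect to $v$ is $DF_1^{T_0}(p)W_p(T_0)$. Second derivatives are bounded uniformly in $p$. The implicit function theorem gives the required $v$, with $|v|\le C|x-p|$, and Gronwall's inequality completes (a).

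For (b), take a finite $c_0\varepsilon/2$-net in $A_1$. Fix a chain with $\delta=c_0\varepsilon/2$ and $T=T_0$ between each pair of net points. To reach $q$, jump to a net point and follow the chain leading to a net point near $F_1^{-T_0}q$. Make the last jump to $F_1^{-T_0}q$ itself. ∎

### 2.3 Other synchronization schemes

The law of Aguirre and Freitas (2017) pushes along the gradient of the phase. So does the recent law of Mircheski and Nakao (2026), which uses the asymptotic phase of a limit cycle. Belykh et al. (2005) act on frequency parameters. Josić and Mar (2001) give sufficient conditions for locking to a periodic force when phase diffusion is small. In these schemes the coupling itself makes up the frequency difference.

Here most of that difference is made up by choosing which orbit the slave follows. This idea comes from the control of chaos (Ott et al., 1990). Targeting in logarithmic time is due to Shinbrot et al. (1990), and steering the future itinerary with small perturbations to Hayes et al. (1993). Lai and Grebogi (1993) used small controls for complete synchronization of identical systems.

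Two works are closest to Section 4. Pethel et al. (2003) described a tradeoff among precision, delay and anticipation when the slave reproduces the symbolic dynamics of the master. Nakahira et al. (2021) expressed the worst-case error of a scalar linear plant through delay minus advance warning. In our problem the oscillators are different, and the delay and the warning both depend on the orbits selected.

### 2.4 Observability requirements

Define the *phase ambiguity* of the sensor by

$$
B(\eta)=\sup\big\{|\phi_2(t)-\phi_2'(t)|:\ |h(x_2)-h(x_2')|\le2\eta\ \text{ on }[0,t]\big\},
$$

where the supremum is over $t\ge0$ and pairs of orbits in $A_2$. It is nondecreasing in $\eta$. We call $h$ a *proxy* at noise level $\eta$ if $B(\eta)<\infty$. Any master orbit compatible with the record then gives the current phase to within $B(\eta)$.

We call $h$ *observable* if there is $T_o$ such that

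$$
|p-q|\le C\max_{0\le t\le T_o}|h(F_2^tp)-h(F_2^tq)|,\qquad p,q\in A_2 . \tag{1}
$$

By compactness, this holds if the output on $[0,T_o]$ distinguishes the points of $A_2$ and the observability matrix has full rank on $A_2$. By (1) and (P), an observable sensor is a proxy for small $\eta$.

**Remark 1.** The sensor $h=(\cos\theta_2,\sin\theta_2)$ is a proxy for every $\eta<1$, whether or not it is observable. Two phases whose outputs stay less than 2 apart never differ by an odd multiple of $\pi$, so $B(\eta)\le3\pi$.

## 3 A Solution to the CA-MV Mismatch Problem with Weak Control

The solution alternates between a fast and a slow orbit of the slave, according to the sign of the estimated phase error.

**Theorem 1.** *Let $A_1$ be chain transitive and satisfy (C).*

*(a) There is $\alpha>0$, depending only on the slave, such that for all small $\varepsilon$ PS is attainable whenever $B(\eta)<\infty$ and*

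$$
I_2\subset[(1-\alpha\varepsilon)\omega_-,\ (1+\alpha\varepsilon)\omega_+].
$$

*(b) If $A_1$ is also isolated, PS is attainable for every $\varepsilon>0$ if and only if $B(\eta)<\infty$ and $I_2\subset I_1$.*

*Proof.* (a) Choose $\alpha$ with $2\alpha T_0\max_{A_1}|f_1|\le c_0$. Every $T_0$ time units, the slave can jump forward or backward along its own orbit by the time $2\alpha\varepsilon T_0$. Starting at $p\in A_1$, it then stays within $C\varepsilon$ of $F_1^{(1\pm2\alpha\varepsilon)t}p$.

Let $T$ be a large multiple of $T_0$ and put $S_\pm=(1\pm2\alpha\varepsilon)T$. Averaging over invariant measures of frequencies $\omega_\pm$ shows that there are $p_\pm\in A_1$ with

$$
\int_0^{S_+}\nu_1(F_1^tp_+)\,dt\ge\omega_+S_+,\qquad \int_0^{S_-}\nu_1(F_1^tp_-)\,dt\le\omega_-S_- .
$$

A *fast cycle* transfers the slave to $p_+$ by Lemma 2(b), then runs for time $T$ with forward jumps. A *slow cycle* uses $p_-$ and backward jumps.

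By (P), the slave gains at least $(1+2\alpha\varepsilon)\omega_+T-C_\varepsilon$ in phase during a fast cycle, with $C_\varepsilon$ independent of $T$. By Lemma 1(a), the master gains at most $(\Omega_++\sigma)T+C_\varepsilon$. Take $\sigma=\alpha\varepsilon\omega_-/2$ and $T$ large. Then every fast cycle decreases $e$. In the same way, every slow cycle increases it.

At the start of each cycle the controller estimates $e$ to within $B=B(\eta)$. It runs a fast cycle if the estimate is positive, and a slow cycle otherwise. Let $D$ bound the variation of $e$ during a cycle. If $|e|\le B$ at the start, then $|e|\le B+D$ at the end. If $|e|>B$, the estimate has the right sign, and the final value is at most $\max(|e|,D)$ in modulus. Hence $|e(t)|\le\max(2\pi,B)+2D$ for all $t$.

(b) Sufficiency follows from (a). Conversely, suppose $|e|\le D$ in all scenarios. If two master outputs stay within $2\eta$ on $[0,t]$, their midpoint is a possible record for both. The slave responds identically up to time $t$, so $B(\eta)\le2D$.

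Suppose now that $\Omega_+>\omega_+$. For every $T$, some master orbit has mean frequency at least $\Omega_+$ on $[0,T]$. Since $\dot\phi_1=\nu_1+O(\varepsilon)$, Lemma 1(b) bounds the mean frequency of the slave by $(\omega_++\Omega_+)/2$ for small $\varepsilon$ and large $T$. The error is therefore unbounded. The case $\Omega_-<\omega_-$ is symmetric. ∎

**Remark 2.** Part (b) makes the proxy conjecture exact for the controllers considered here. The sensor affects the possibility of PS only through the finiteness of $B(\eta)$.

## 4 The Smallest Phase Error

A weak control needs a long time to redirect the slave, and meanwhile the frequency of the master can change. An accurate measurement gives advance warning of that change. We now quantify both effects.

Assume that each $A_i$ is a *hyperbolic basic set with one unstable direction*. That is, it is isolated, topologically transitive and free of equilibria, with a uniformly hyperbolic splitting $E^s\oplus\mathbb Rf_i\oplus E^u$ and $\dim E^u=1$. Both attractors and horseshoes are allowed.

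For a unit vector $u\in E^u_p$, put $\lambda_i(p)=u^{\rm T}Df_i(p)u$, and extend $\lambda_i$ continuously to $U_i$. The expansion along $E^u$ is $\exp\int\lambda_i$. Hence there is $\kappa>0$ such that, for $p\in A_i$ and $t\ge0$,

$$
\int_0^t\lambda_i(F_i^rp)\,dr\ge\kappa t-C,\qquad \|DF_i^t(p)\|\le C\exp\int_0^t\lambda_i(F_i^rp)\,dr. \tag{2}
$$

Let $K_i$ be the compact convex set of invariant means of $(\nu_i,\lambda_i)$, and define

$$
\Lambda_i(\omega)=\max\{\ell:(\omega,\ell)\in K_i\}.
$$

This is the largest Lyapunov exponent available at mean frequency $\omega$. It is positive, concave and upper semicontinuous, hence continuous on $I_i$. When $I_2\subset I_1$, set

$$
\lambda_*=\min_{\omega\in I_2}\Lambda_1(\omega)=\min\{\Lambda_1(\Omega_-),\Lambda_1(\Omega_+)\},\qquad
\gamma=\min_{\omega\in I_2}\frac{\Lambda_1(\omega)}{\Lambda_2(\omega)} .
$$

Finally, write $L=\ln(1/\varepsilon)$, $M=\ln(1/\eta)$ and $[u]_+=\max(u,0)$.

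**Theorem 2.** *In this setting assume (C), $I_2\subset\operatorname{int}I_1$, and $B(\eta_0)<\infty$ for some $\eta_0\in(0,1]$. Let $\varepsilon\to0$, with $\eta=\eta(\varepsilon)\le\eta_0$ and $M/L\to\rho\in[0,\infty)$.*

*(a) If $\rho=0$, and in particular if the noise level is fixed, then whether or not $h$ is observable,*

$$
\mathcal E(\varepsilon,\eta)=\Big(\frac{\Delta}{2\lambda_*}+o(1)\Big)\ln\frac1\varepsilon .
$$

*(b) If $h$ is observable, then*

$$
\frac\Delta2\max_{\omega\in I_2}\Big[\frac1{\Lambda_1(\omega)}-\frac\rho{\Lambda_2(\omega)}\Big]_+
\le\liminf\frac{\mathcal E}L\le\limsup\frac{\mathcal E}L\le\frac{\Delta}{2\lambda_*}[1-\gamma\rho]_+ . \tag{3}
$$

*(c) If $h$ is observable and $\Delta>0$, then $\mathcal E$ is of exact order $\ln(1/\varepsilon)$ when $\gamma\rho<1$, and stays bounded when $\gamma\rho>1$.*

The proof occupies the rest of this section.

### 4.1 Two estimates

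We use two classical properties of basic sets. First, measures carried by periodic orbits are weakly dense among invariant probability measures (Sigmund, 1972). The means of $(\nu_i,\lambda_i)$ over periodic orbits are therefore dense in $K_i$.

Second, there is local product structure (Bowen, 1972). If $p,z\in A_i$ are close, the local strong unstable manifold of $p$ meets the local strong stable manifold of $F_i^vz$, for some small $v$, at a nearby point of $A_i$. These manifolds contract exponentially in backward and forward time, respectively. We decrease $\kappa$ so that it also bounds these rates, and drop the index $i$ in this subsection.

**Lemma 3.** *For each $\delta>0$ there is $T_\delta$ such that, for all $p,q\in A$, some $p'\in A$ and $t'\in[0,T_\delta]$ satisfy, for all $t\ge0$,*

$$
|F^{-t}p'-F^{-t}p|\le\delta\min\Big\{e^{-\kappa t},\ \exp\Big(-\int_{-t}^0\lambda(F^rp)\,dr\Big)\Big\},\qquad |F^{t'+t}p'-F^tq|\le\delta e^{-\kappa t}. \tag{4}
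$$

We say that the orbit of $p'$ *branches* from that of $p$ at time 0, towards that of $q$.

*Proof.* By transitivity and compactness there are $z\in A$ and $t''\ge1$, with $t''$ bounded independently of $p$ and $q$, such that $z$ is close to $p$ and $F^{t''}z$ is close to $q$. Apply the product structure to $(F^{t''}z,q)$ to obtain a point $z'$. Then $F^{-t''}z'$ is close to $p$, and a second application, to $(p,F^{-t''}z')$, gives $p'$. This proves the bounds involving $\kappa$.

For $r\le0$, the vector $w(r)=F^rp'-F^rp$ is a chord of a local strong unstable curve. These curves have uniformly bounded curvature, so $w/|w|$ is within $C|w|$ of a unit vector of $E^u$. Thus

$$
\frac{d}{dr}\ln|w|=\lambda(F^rp)+O(|w|).
$$

The remainder is integrable over $r\le0$, which gives the other bound up to a constant factor. That factor is absorbed by starting with a smaller $\delta$. ∎

**Lemma 4.** *For each $\sigma>0$ there are $\delta_\sigma,C_\sigma>0$ with the following property. Let $x,x'$ be solutions with controls bounded by $\varepsilon\le\delta_\sigma$, where $\varepsilon=0$ for the master. Suppose that $x$ stays within $\delta_\sigma$ of $A$ on $[0,t]$ and that*

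$$
\int_0^t(\lambda(x)+\sigma)\,dr\le-\ln\big(|x(0)-x'(0)|+\varepsilon\big)-C_\sigma .
$$

*Then $|x-x'|\le\delta_0$ on $[0,t]$.*

*Proof.* By (2), we can choose $T$ such that $\|DF^T\|\le\exp\int_0^T(\lambda+\sigma/2)$ and $\exp\int_0^T\lambda\ge3$ on $A$. Put

$$
w_k=|x(kT)-x'(kT)|,\qquad a_k=\exp\int_{kT}^{(k+1)T}(\lambda(x)+\sigma)\,dr .
$$

For small $\delta_\sigma$, continuity gives $a_k\ge2$. It also gives $w_{k+1}\le a_kw_k+C\varepsilon$ whenever $w_k\le\delta_\sigma$. Therefore $w_{k+1}+C\varepsilon\le a_k(w_k+C\varepsilon)$. If $C_\sigma$ is large, induction yields $w_k\le Ce^{-C_\sigma}\le\delta_\sigma$ for $kT\le t$. Gronwall's inequality covers the intermediate times. ∎

### 4.2 A predictive controller

Put $M'=M$ if $h$ is observable, and $M'=0$ otherwise. We show that, for each $\beta\in(0,1)$ and all small $\varepsilon$,

$$
\mathcal E\le\frac{\Delta/2+\beta}{\lambda_*}\Big[\frac L{1-\beta}-\gamma M'\Big]_++C_\beta . \tag{5}
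$$

The controller maintains a *plan*, which is an orbit in $A_1$. It revises the plan only so far ahead that the present state moves by at most $c_0\varepsilon$.

The following choices are made in order, independently of $\varepsilon$ and $\eta$:

1. A small $\sigma\le\beta$, such that the $4\sigma$-neighborhood of $I_2$ lies in $I_1$.
2. A finite *library* of periodic orbits in $A_1$ whose means are $\sigma/4$-dense in $K_1$.
3. A small $\delta\le\delta_0/3$ for Lemma 3.
4. A large sampling time $T\ge T_0$ with $e^{-\kappa T}\le1/2$.

Constants may depend on these choices.

**Prediction.** Let $B=\max\{B(\eta_0),2\pi+2\}$. Let $j(k)$ be the least integer $j\ge k/2$ such that any two master orbits compatible with the record on $[0,jT]$ have phases within $B$ throughout $[0,kT]$. Then $j(k)\le k$, and $j(k)$ is nondecreasing. At time $j(k)T$ the controller obtains a number $\hat\phi_k$ with $|\hat\phi_k-\phi_2(kT)|\le B$.

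We claim that there is $k_*=k_*(\eta)$ such that, for $k\ge k_*$ and $j=j(k)$,

$$
\int_{(j-1)T}^{(k-1)T}(\lambda_2(x_2)+\sigma)\,dt\ge M'-C. \tag{6}
$$

This follows from (2) if $M'$ is below a fixed constant, or if $j-1<k/2$ and $k$ is large. In the remaining case $h$ is observable and $\eta$ is small. By (1), every orbit compatible with the record on $[0,(j-1)T]$ is within $C\eta$ of $x_2$ on that interval. If (6) failed with a large $C$, Lemma 4 would keep all these orbits within $\delta_0$ of $x_2$ until time $kT$. By (P), their phases would differ by at most $2\pi+2$, contradicting the minimality of $j$.

**Plans.** Let $N$ be the least nonnegative integer with

$$
(1-\beta)(\lambda_*NT+\gamma M')\ge L+C_1, \tag{7}
$$

where $C_1$ is fixed below. Put $\tau_k=(k+N)T$ and call $[\tau_k,\tau_{k+1}]$ *block $k$*.

The controller first uses Lemma 2(b) to place the slave, at a time $t_0\le T_\varepsilon$, on a library orbit with exponent at least $\max\Lambda_1-\sigma/4$. Choose $k_0\ge k_*$ with $k_0/2\ge N+2+t_0/T$. The first plan $\xi_{k_0}(t)$, $t\in\mathbb R$, is this periodic solution.

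The indices $k\ge k_0$ are processed in increasing order, index $k$ at time $j(k)T$. With $\bar\Omega=(\Omega_-+\Omega_+)/2$ and $\operatorname{sgn}0=1$, the controller computes

$$
\psi_k=\phi_1(t_0)+\int_{t_0}^{\tau_k}\nu_1(\xi_k)\,dt,\qquad z_k=\psi_k-\hat\phi_{k-1}-\bar\Omega NT,
$$

$$
\omega_k=\frac{\hat\phi_k-\hat\phi_{k-1}}T-2\sigma\operatorname{sgn}z_k .
$$

By Lemma 1(a), for every $k\ge1$ the average of $(\nu_2,\lambda_2)$ on $[(k-1)T,kT]$ is within $\sigma$ of some $(w_k,\ell_k)\in K_2$. For $T\ge2B/\sigma$ we have $|\omega_k-w_k|\le4\sigma$, so $\omega_k\in I_1$. The new plan $\xi_{k+1}$ branches from $\xi_k$ at time $\tau_k$, towards a library orbit whose means are within $\sigma/4$ of $(\omega_k,\Lambda_1(\omega_k))$.

Summing the first bound in (4) gives

$$
|\xi_i-\xi_k|\le2\delta\quad\text{on }(-\infty,\tau_k],\qquad i\ge k\ge k_0. \tag{8}
$$

Thus every plan $\xi_i$ with $i>k$ is within $3\delta$ of the chosen periodic solution on block $k$, except during the first $T_\delta$ time units. For $\delta$ small and $T$ large, its block average of $(\nu_1,\lambda_1)$ is within $\sigma/2$ of $(\omega_k,\Lambda_1(\omega_k))$. Likewise, on blocks $k<k_0$ the average of $\lambda_1$ along every plan is at least $\max\Lambda_1-\sigma/2$.

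In both cases the block average of $\lambda_1$ is at least $\Lambda_1(w_k)-o(1)$ as $\sigma\to0$, by uniform continuity of $\Lambda_1$. Moreover $\Lambda_1(w_k)\ge\max\{\lambda_*,\gamma\ell_k\}$. For small $\sigma$ it follows that

$$
\int_{\text{block }k}\lambda_1(\xi_i)\,dt\ge(1-\beta)\max\Big\{\lambda_*T,\ \gamma\int_{(k-1)T}^{kT}(\lambda_2(x_2)+\sigma)\,dt\Big\} \tag{9}
$$

for all $k\ge1$ and all plans with $i>k$.

**Size of the control.** Let $j=j(k)$. The interval $[jT,\tau_k]$ consists of blocks $j-N,\dots,k-1$. Apply the first alternative in (9) to the first $N$ of them, and the second to the rest. By (6) and (7),

$$
\int_{jT}^{\tau_k}\lambda_1(\xi_k)\,dt\ge L+C_1-C,
$$

where $C$ does not depend on $C_1$. Then (4) gives

$$
|\xi_{k+1}(jT)-\xi_k(jT)|\le\delta e^{C-C_1}\varepsilon .
$$

Several indices may be processed at the same time $jT$. Each further index adds a block to the integral, and by (9) that block contributes at least $\ln2$ when $T$ is large. The total change of the present state is therefore at most $2\delta e^{C-C_1}\varepsilon$.

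Fix $C_1$ so that this is at most $c_0\varepsilon$. One jump at each sampling time then keeps the slave within $C\varepsilon$ of the current plan. By Lemma 2(a), the controller is admissible.

**Size of the error.** The plan $\xi_i$ in force at time $t$ has $\tau_i\ge t$, because $j(k)\le k$. By (8), the slave is within $2\delta+C\varepsilon\le\delta_0$ of $\xi_k$ on $[t_0,\tau_k]$. Property (P) and the block averages give, for large $T$,

$$
|\phi_1(\tau_k)-\psi_k|\le1,\qquad|\psi_{k+1}-\psi_k-\omega_kT|\le\sigma T/2+1\le\sigma T .
$$

Hence $z_{k+1}-z_k$ has the sign opposite to $\operatorname{sgn}z_k$, and its modulus lies between $\sigma T$ and $3\sigma T$. For all large $k$ we therefore have $|z_k|\le3\sigma T$, and so

$$
|\phi_1(\tau_k)-\phi_2(kT)-\bar\Omega NT|\le C.
$$

Lemma 1(a) gives

$$
|\phi_2(\tau_k)-\phi_2(kT)-\bar\Omega NT|\le(\Delta/2+\sigma)NT .
$$

The error varies by at most $C$ within a block, so $\limsup|e|\le(\Delta/2+\beta)NT+C$. The minimality of $N$ in (7) proves (5).

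### 4.3 A limit for all controllers

We now prove the left inequality in (3), using neither (C) nor observability. Fix $\omega\in I_2$ with $1/\Lambda_1(\omega)>\rho/\Lambda_2(\omega)$. If there is no such $\omega$, there is nothing to prove. For small $\beta>0$ put

$$
\tau=\frac L{\Lambda_1(\omega)+2\beta},\qquad d=\frac{M+C_2}{\Lambda_2(\omega)-\beta},
$$

where $C_2$ is fixed below. Then $\tau>d$ for small $\varepsilon$. We will find times at which the slave is committed for the next $\tau$ time units, while the master can be predicted for only $d$.

Take $\sigma$ small compared with $\beta$. Choose a periodic orbit $P\subset A_2$ with means within $\sigma$ of $(\omega,\Lambda_2(\omega))$, and periodic orbits $P_\pm\subset A_2$ with frequencies within $\sigma$ of $\Omega_\pm$. Fix an admissible controller with finite worst-case steady-state error, and fix $x_1(0)$.

Call a scenario *calm* if the master converges to a solution on $P$, and the noise $s-h(x_2)$ has supremum norm below $\eta$ and vanishes from some time on.

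**Claim.** *Given a calm scenario, a time $t_*$ and $\zeta>0$, there are $t>t_*$ and another calm scenario such that the records agree on $[0,t]$, the master orbits are within $\zeta$ on $[0,t_*]$, and the new error satisfies*

$$
|e(t+\tau)|\ge(\Delta/2-\sigma)(\tau-d)-C. \tag{10}
$$

*Proof.* Increase $t_*$ so that the noise vanishes after it. The error is bounded in the given scenario, so the slave has the mean frequency of $P$. By Lemma 1(b) and continuity of $\Lambda_1$, the upper long-time average of $\lambda_1(x_1)+\sigma$ is less than $\Lambda_1(\omega)+\beta$, provided $\sigma$ and $\varepsilon$ are small. There are therefore arbitrarily late times $t$ with

$$
\int_t^{t+\tau}(\lambda_1(x_1)+\sigma)\,dr\le(\Lambda_1(\omega)+\beta)\tau=L-\beta\tau .
$$

For small $\varepsilon$ we have $\beta\tau\ge C_\sigma$, and at late times the slave is within $\delta_\sigma$ of $A_1$ by Lemma 1(b). Lemma 4 and (P) now show that no change of the record after time $t$ can change $\phi_1(t+\tau)$ by more than 1.

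Let $x_2^\pm$ branch from $x_2$ at time $t+d$ towards $P_\pm$, using Lemma 3 with $\delta=\delta_0/2$. For late $t$, convergence to $P$ gives

$$
\int_t^{t+d}\lambda_2(x_2)\,dr\ge(\Lambda_2(\omega)-\beta)d-C .
$$

By (2) and (4),

$$
|x_2^\pm(r)-x_2(r)|\le Ce^{-C_2}\,\eta\,e^{-\kappa(t-r)},\qquad r\le t .
$$

Fix $C_2$ so that the outputs differ by at most $\eta/4$ for $r\le t$. On $[0,t_*]$ the difference is as small as desired if $t$ is late enough. Now branch each $x_2^\pm$ back towards $P$, so late that the further change on $[0,t+\tau]$ is as small as desired.

Keep the old record on $[0,t]$ and continue it without noise. This gives two calm scenarios with the first two required properties. By (P) and (4), their master phases agree to within $C$ at time $t+d$, and at time $t+\tau$ they differ by at least $(\Delta-2\sigma)(\tau-d)-C$. Their slave phases at that time differ by at most 2. One of the two scenarios therefore satisfies (10). ∎

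Start from a noise-free scenario on $P$ and apply the claim repeatedly. At step $l$, take $\zeta=2^{-l}\delta_0$, and take $t_*$ larger than both $l$ and the preceding $t+\tau$. The master orbits converge on bounded intervals to an orbit in $A_2$, and the records stabilize. The limit is a scenario, since its noise is at most $\eta$.

By causality and (P), inequality (10) holds in the limit scenario at arbitrarily late times, with a larger $C$. Thus

$$
\mathcal E\ge(\Delta/2-\sigma)(\tau-d)-C .
$$

Divide by $L$, let $\varepsilon\to0$, and then let $\sigma,\beta\to0$. This proves the left inequality in (3) for every Lipschitz sensor.

Together with (5), it gives parts (a) and (b) of Theorem 2. If $\gamma\rho<1$ and $\Delta>0$, the left side of (3) is positive, as is seen by taking a frequency that attains $\gamma$. If $\gamma\rho>1$, choose $\beta$ with $(1-\beta)\gamma\rho>1$. The bracket in (5) then vanishes for small $\varepsilon$. This proves (c). ∎

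**Remark 3.** The lower bound allows an input in every equation and a measurement of the whole master state. At fixed noise, one input satisfying (C) and the phase sensor of Remark 1 already attain it to leading order.

## 5 Results for Benchmark Oscillators

### 5.1 Rössler oscillator

Consider the system of Rössler (1976), with positive parameters:

$$
\dot x=-\omega_0y-z,\qquad\dot y=\omega_0x+ay,\qquad\dot z=b+z(x-c).
$$

Its adjoint equations are

$$
\dot\chi_1=-\omega_0\chi_2-z\chi_3,\qquad\dot\chi_2=\omega_0\chi_1-a\chi_2,\qquad\dot\chi_3=\chi_1-(x-c)\chi_3 .
$$

Condition (C) holds when a scalar control is added to any one equation.

- **Input in $z$.** From $\chi_3\equiv0$ we get $\chi_1\equiv0$, and then $\chi_2\equiv0$.
- **Input in $y$.** From $\chi_2\equiv0$ we get $\chi_1\equiv0$ and $z\chi_3\equiv0$. Since $b>0$, $z$ is not identically zero. So $\chi$ vanishes at some time, and hence always.
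- **Input in $x$.** From $\chi_1\equiv0$ we get $z\chi_3=-\omega_0\chi_2$. Differentiating gives $(b+az)\chi_3=0$. Now $\chi_3$ solves a homogeneous scalar equation, so either $\chi=0$ or $z\equiv-b/a$. The latter forces $x\equiv a+c$ and $y\equiv b/(a\omega_0)$. Then $\dot y>0$, a contradiction.

**Corollary.** *Let $A_1$ be the ω-limit set of a bounded Rössler orbit, with any smooth phase for which $\omega_->0$. An arbitrarily small control in any one equation attains PS with every master satisfying $I_2\subset I_1$, using only the phase sensor of Remark 1 with $\eta<1$.*

This covers an identical master on the same set, and a clock of any frequency in $I_1$. Phase coherence is not assumed. The input in $z$ is an extreme case of CA-MV mismatch: the phase $\tan^{-1}(y/x)$ does not depend on $z$, so a law proportional to its gradient gives no control action in that equation.

### 5.2 Poincaré and van der Pol oscillators

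On a planar limit cycle, the adjoint equations show that (C) holds for an input in $x$ if $\partial f_y/\partial x$ is nonzero somewhere on the cycle. For an input in $y$, the same is needed of $\partial f_x/\partial y$. In the Poincaré and van der Pol equations of Aguirre and Freitas (2017), both derivatives equal the frequency parameter, up to sign, where the cycle crosses $x=0$.

Here $I_1$ is a single point. With the phase oriented along the motion, Theorem 1(a) recovers the classical locking range of width proportional to $\varepsilon$.

### 5.3 Smale–Williams oscillators

Let $A_i$ be a suspension of the Smale–Williams solenoid whose angle is multiplied by an integer $q_i\ge2$ at each return. Let the return time be smooth and positive, and let the phase advance by $2\pi$ per return. The hypotheses of Theorem 2 hold, for example, with full actuation, full-state measurement and return times chosen so that $I_2\subset\operatorname{int}I_1$.

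Every invariant measure has exponent $\ln q_i$ per return. Hence $\Lambda_i(\omega)=\omega\ln q_i/2\pi$ and $\gamma=\ln q_1/\ln q_2$. The two sides of (3) now coincide for every $\rho$, giving

$$
\mathcal E=\pi\,\frac{\Omega_+-\Omega_-}{\Omega_-}\Big[\log_{q_1}\frac1\varepsilon-\log_{q_2}\frac1\eta\Big]_++o\Big(\ln\frac1\varepsilon\Big).
$$

The bracket is the number of turns needed to redirect the slave, minus the number of turns over which the master can be predicted.

## 6 Discussion and Conclusions

The CA-MV mismatch does not obstruct PS when the linearization is controllable. The phase need not be an arctangent, the input need not enter the phase equation, and the amplitude can be as small as desired. The obstructions that remain are a master frequency outside the interval of the slave and an infinite phase ambiguity.

The conclusion of Aguirre and Freitas (2017) on observability now has a precise range of validity. Observability is not a condition for PS, and at fixed noise it does not change the leading term of the optimal error in the hyperbolic case. For observable sensors, however, a noise level $\eta=\varepsilon^\rho$ gives an error bounded independently of $\varepsilon$ when $\rho>1/\gamma$. When $\rho<1/\gamma$ and $\Delta>0$, no sensor or controller does so.

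The results have limits. The controllers use exact models and the state of the slave, so they are more demanding to implement than a proportional law. They address weak control, and the bound on the phase error may exceed one turn. Theorem 2 requires hyperbolicity, so it applies to hyperbolic horseshoes of the Rössler system but is not claimed for the whole attractor.

Two questions remain open. For $0<\rho<1/\gamma$ the order of the error is determined, but the constants in (3) can differ, by a factor of at most $\max_{I_2}\Lambda_1/\lambda_*$. At $\rho=1/\gamma$ we have shown only that $\mathcal E=o(\ln(1/\varepsilon))$.

## References

Aguirre, L. A. and Freitas, L. (2017). Control and observability aspects of phase synchronization. arXiv:1706.06272.

Belykh, V. N., Osipov, G. V., Kuckländer, N., Blasius, B., and Kurths, J. (2005). Automatic control of phase synchronization in coupled complex oscillators. *Physica D*, 200:81–104.

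Bowen, R. (1972). Periodic orbits for hyperbolic flows. *Amer. J. Math.*, 94:1–30.

Colonius, F. and Kliemann, W. (2000). *The Dynamics of Control*. Birkhäuser.

Conley, C. (1978). *Isolated Invariant Sets and the Morse Index*. CBMS 38, American Mathematical Society.

Hayes, S., Grebogi, C., and Ott, E. (1993). Communicating with chaos. *Phys. Rev. Lett.*, 70:3031.

Josić, K. and Mar, D. J. (2001). Phase synchronization of chaotic systems with small phase diffusion. *Phys. Rev. E*, 64:056234.

Lai, Y.-C. and Grebogi, C. (1993). Synchronization of chaotic trajectories using control. *Phys. Rev. E*, 47:2357.

Mircheski, P. and Nakao, H. (2026). Physics-informed neural network for model-based global computation of the asymptotic phase of limit-cycle oscillators. arXiv:2611.20450.

Nakahira, Y., Liu, Q., Sejnowski, T. J., and Doyle, J. C. (2021). Diversity-enabled sweet spots in layered architectures and speed–accuracy trade-offs in sensorimotor control. *Proc. Natl. Acad. Sci. USA*, 118(22).

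Ott, E., Grebogi, C., and Yorke, J. A. (1990). Controlling chaos. *Phys. Rev. Lett.*, 64:1196.

Pazó, D., Zaks, M. A., and Kurths, J. (2003). Role of unstable periodic orbits in phase and lag synchronization between coupled chaotic oscillators. *Chaos*, 13:309.

Pethel, S. D., Corron, N. J., Underwood, Q. R., and Myneni, K. (2003). Information flow in chaos synchronization: fundamental tradeoffs in precision, delay, and anticipation. *Phys. Rev. Lett.*, 90:254101.

Pikovsky, A., Zaks, M., Rosenblum, M., Osipov, G., and Kurths, J. (1997). Phase synchronization of chaotic oscillations in terms of periodic orbits. *Chaos*, 7:680.

Rosenblum, M. G., Pikovsky, A. S., and Kurths, J. (1996). Phase synchronization of chaotic oscillators. *Phys. Rev. Lett.*, 76:1804.

Rössler, O. E. (1976). An equation for continuous chaos. *Phys. Lett. A*, 57:397–398.

Shinbrot, T., Ott, E., Grebogi, C., and Yorke, J. A. (1990). Using chaos to direct trajectories to targets. *Phys. Rev. Lett.*, 65:3215.

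Sigmund, K. (1972). On the space of invariant measures for hyperbolic flows. *Amer. J. Math.*, 94:31–37.

Yang, X.-S. (2010). Targetability of chaotic sets with small parameter perturbations. arXiv:1012.4907.
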